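\documentclass{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\mult}{\mathrm{mult}}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cO{\mathcal O}

\begin{document}

\title{Norms and the nonrationality of some real threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist and Pirutka showed that certain quadric surface bundles over the field of real Puiseux series are not universally $\CH_0$-trivial, hence not stably rational. We give a short proof without cohomology: two explicit points are separated by the parity of two valuations of a norm. As complements, we reprove their results on conic bundles, using a Cremona transformation in low degree and a resultant in high degree.
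\end{abstract}

\maketitle

\section*{Introduction}

A variety over a field $k$ is $k$\textit{-rational} when its function field is purely transcendental over $k$. Three classical tools can show that a complex threefold is not rational: intermediate Jacobians \cite{CG}, birational rigidity \cite{IM}, and the Brauer group \cite{AM}, later extended to higher unramified cohomology \cite{CTO}. Over a nonclosed field, the same tools may be tried on varieties that become rational over the algebraic closure. Benoist and Pirutka \cite{BP} did so for two families of threefolds over a real closed field $R$, for which neither the connected components of the real locus nor the intermediate Jacobian give an obstruction.

The first family comes from the work of Colliot-Th\'el\`ene and Pirutka \cite{CTP}. Its members are attached to the nonnegative separable polynomials $p\in R[u]$ of even degree $d\geq 2$, through the equation
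\begin{equation}
\label{eq1}
x^2+y^2+z^2=u\cdot p(u).
\end{equation}
The purpose of this note is to give an elementary proof of the first main theorem of \cite{BP}, in its strong form \cite[Theorem 1.1]{BP} and for the same equations.

\begin{thm}[Benoist--Pirutka; Theorem \ref{th1}]
\label{th1intro}
Let $R:=\cup_{n\geq 1}\R((t^{1/n}))$ and let $d\geq 2$ be even. For a suitable $p$ of degree $d$, the smooth projective models of \eqref{eq1} are not universally $\CH_0$-trivial. In particular, they are neither $R$-rational nor stably $R$-rational.
\end{thm}

The argument of \cite{BP} concerns a degree $3$ Galois cohomology class on the product of the threefold with a hyperelliptic curve. It has three steps. The class is unramified, by a case analysis over all discrete valuations \cite[\S 3]{CTP}. It controls zero-cycles, by \cite[\S 3]{CTP} and \cite{CTSk} (see \cite[Remark 1.4]{BP} for a lighter substitute, which gives nonrationality). Finally, it is nonzero, by a residue computation and a theorem of Pfister.

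Our proof needs no cohomology class, no auxiliary curve and no unramifiedness statement. We write down two points of the threefold over an extension of $R$. If they were rationally equivalent, then projecting to the $u$-line would show that a function $c\,(u-u_0)/(u-1)$ is a product of norms from fields over which the generic fiber has a point. We exhibit two valuations that are even on all such norms. Their values on this function differ by $1$.

Several ideas are borrowed. The equations, the use of the function field of the anisotropic real quadric threefold, and the use of valuations that depend on the chosen root of $t$ are all in \cite{BP}. Studying zero-cycles on a fibration through norms in the function field of the base is the starting point of \cite{CTSk}, and of the earlier papers \cite{CTC,Bloch} on conic bundles. Our contribution is the observation that the two valuations can be applied directly to these norms. For other examples over Puiseux series, obtained by specialization, see \cite{CTPS}; see also \cite{CTS} for recent work on real quadric bundles. Like the proof in \cite{BP}, ours needs an infinitesimal and does not settle the case $R=\R$.

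\vspace{1em}

Section \ref{sec1} contains the whole proof of Theorem \ref{th1intro}. The remaining two sections are independent of it, and treat the second family of \cite{BP}:
\begin{equation}
\label{eq2}
x^2+y^2=f(v,w).
\end{equation}
Here $f\in R[v,w]$ has even degree $d\geq 2$ and defines a geometrically integral nodal curve of geometric genus $0$ in $\P^2_R$. When the normalization of this curve has no $R$-point, one requires $f$ to be nonnegative.

\begin{thm}[Benoist--Pirutka; Theorem \ref{th2} and Corollary \ref{cor12}]
\label{th2intro}
Over every real closed field $R$, the variety \eqref{eq2} is $R$-rational if $d\leq 4$, and is not $R$-rational if $d\geq 12$.
\end{thm}

For $d=4$, the case-by-case constructions of \cite[\S 2]{BP} can be replaced with the classical quadratic transformation that takes a trinodal quartic to a conic. For $d\geq 12$, the result is deduced in \cite{BP} from the following form of Sarkisov's theorem \cite{Sarkisov}, whose terms are recalled in Section \ref{sec3}.

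\begin{thm}[Sarkisov, Benoist--Pirutka; Corollary \ref{corS}]
\label{th3intro}
Over a field of characteristic $0$, a standard conic bundle over a surface $S$ whose discriminant $\Delta$ satisfies $|4K_S+\Delta|\neq\varnothing$ is birationally superrigid.
\end{thm}

The proof in \cite{BP} runs the Sarkisov program for threefolds. We work instead over one discrete valuation ring at a time. The use of elementary transformations goes back to Sarkisov, and working in codimension $1$ is the viewpoint of Pukhlikov's short proof for maps between conic bundles \cite[\S 8]{Pukhlikov}. Section \ref{sec3} is a variant of their method, written for nonclosed fields and for arbitrary Mori fiber spaces as targets. We do not claim that it is shorter than Pukhlikov's argument.

\section{Norms and zero-cycles}
\label{sec1}

\subsection{The examples}

A smooth projective variety $X$ over $k$ is called \textit{universally $\CH_0$-trivial} if $\deg:\CH_0(X_F)\to\Z$ is bijective for every field $F\supset k$. In characteristic~$0$, this property is a birational invariant (\cite[Proposition 6.3]{CTC}, \cite[Example 16.1.11]{Fulton}), and stably $k$-rational varieties have it \cite[Lemme 1.5]{CTP16}.

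\begin{thm}
\label{th1}
Let $g\in\R[u]$ be separable, with $g(0)=-1$ and $g(1)=0$. Over $R:=\cup_{n\geq 1}\R((t^{1/n}))$, no smooth projective model of
\begin{equation}
\label{eqg}
x^2+y^2+z^2=(u^2+t)\,g(u)
\end{equation}
is universally $\CH_0$-trivial. Hence \eqref{eqg} is not stably $R$-rational.
\end{thm}

\begin{rem}
For $g=(u-1)\prod_{j=1}^e(ju^2+1)$ with $e\geq 0$, this is \cite[Theorem~1.1]{BP}. Translating $u$ by $1$ then gives an equation \eqref{eq1} with $d=2e+2$, so Theorem~\ref{th1intro} follows.
\end{rem}

\subsection{A field of level $4$}

Let $\kappa$ be the fraction field of
$$A:=\R[a_1,a_2,a_3,a_4]/(1+a_1^2+a_2^2+a_3^2+a_4^2).$$

\begin{lem}
\label{lemlevel}
If the form $x_1^2+x_2^2+x_3^2+x_4^2$ has a nontrivial zero in a finite extension of the rational function field $\kappa(T)$, then this extension has even degree.
\end{lem}

\begin{proof}
An anisotropic quadratic form stays anisotropic over a rational function field (look at leading coefficients) and over an extension of odd degree (Springer's theorem \cite[VII, Theorem 2.7]{Lam}). So it suffices to see that our form is anisotropic over $\kappa$. This is a special case of a theorem of Pfister \cite{Pfister}, which can be checked directly as follows.

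Set $\xi:=a_1+ia_2$ and $\zeta:=a_3+ia_4$, so that $A_\C=\C[\xi,\bar\xi,\zeta,\bar\zeta]/(1+\xi\bar\xi+\zeta\bar\zeta)$. In this domain, $\xi$ is prime since $A_\C/(\xi)=\C[\bar\xi,\zeta^{\pm1}]$. Moreover $A_\C[1/\xi]=\C[\xi^{\pm1},\zeta,\bar\zeta]$. Hence $A_\C$ is factorial, by Nagata's criterion, and its group of units is $\C^*$.

A nontrivial zero over $\kappa$ gives nonzero $\alpha,\beta\in A_\C$ with $\alpha\bar\alpha=-\beta\bar\beta$, and we may take them coprime. Then $\alpha$ divides $\bar\beta$ and $\beta$ divides $\bar\alpha$. Thus $\alpha=c\bar\beta$ with $c\in\C^*$, and $c\bar c=-1$, which is absurd.
\end{proof}

\subsection{Two valuations and two points}

Fix $n\geq 3$. Let $K:=\kappa((s))$ with $s^{2n}=t$, and let $v$ be its $s$-adic valuation. For $j\in\{1,2\}$, extend $v$ to $K(u)$ by
$$v_j\Big(\sum_m c_mu^m\Big):=\min_m\,\big(v(c_m)+jm\big).$$
This is the Gauss valuation in the variable $u/s^j$. It has value group $\Z$ and residue field $\kappa(T)$. The homogeneous form of \eqref{eqg} is
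\begin{equation}
\label{eqQ}
x^2+y^2+z^2=(u^2+t)\,g(u)\,w^2.
\end{equation}

\begin{prop}
\label{propnorm}
Let $L$ be a finite extension of $K(u)$ in which \eqref{eqQ} has a nonzero solution $(x,y,z,w)$. Then $v_j(\NN_{L/K(u)}(f))$ is even for all $f\in L^*$ and $j\in\{1,2\}$.
\end{prop}

\begin{proof}
As $0<j<n$ and $g(0)=-1$, the element $\varepsilon:=-(1+t/u^2)\,g(u)$ is a unit for $v_j$, with residue $1$. Equation \eqref{eqQ} reads
$$x^2+y^2+z^2+\varepsilon\,(uw)^2=0.$$
Let $\nu$ be a normalized discrete valuation of $L$ lying over $v_j$, with residue field $\lambda_\nu$. Divide $(x,y,z,uw)$ by an entry of least valuation and reduce. We get a nontrivial zero of the sum of four squares in $\lambda_\nu$, so $[\lambda_\nu:\kappa(T)]$ is even by Lemma \ref{lemlevel}. We conclude by the usual formula \cite[II, \S\S 2--3]{Serre}
\[
v_j(\NN_{L/K(u)}(f))=\sum_{\nu\mid v_j}\,[\lambda_\nu:\kappa(T)]\,\nu(f).\qedhere
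\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $(u^2+t)g(u)$ is separable, \eqref{eqQ} defines a smooth subvariety of $\P^3\times\A^1$ over $\R((t))$. Let $X$ be a smooth projective compactification of it on which $u$ extends to a morphism $\pi:X\to\P^1$. The field $F:=\cup_{n\geq1}\kappa((t^{1/n}))$ contains $R$. It is therefore enough to find two points of $X(F)$ that are not rationally equivalent.

The series $-g(t^{1/2}a_4)\in\kappa[[t^{1/2}]]$ has constant term $1$, so it has a square root $\rho$ in this ring. In the coordinates $(x,y,z,u)$, set
$$P_0:=t^{1/2}\cdot(\rho a_1,\ \rho a_2,\ \rho a_3,\ a_4)\qquad\text{and}\qquad P_1:=(0,0,0,1).$$
Both satisfy \eqref{eqg}, because $a_1^2+a_2^2+a_3^2=-(a_4^2+1)$ and $g(1)=0$.

Suppose that $P_0$ and $P_1$ are rationally equivalent over $F$. A rational equivalence involves finitely many coefficients, so it is defined over $K=\kappa((s))$, with $s^{2n}=t$, for some $n\geq 3$. Write
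$$P_0-P_1=\sum_i\dv(f_i),$$
where the $C_i\subset X_K$ are integral curves and $f_i\in K(C_i)^*$. By \cite[Proposition~1.4]{Fulton}, the cycle $\pi_*\dv(f_i)$ is the divisor of $\NN_{K(C_i)/K(u)}(f_i)$ if $C_i$ dominates $\P^1_K$, and is zero otherwise. The product $\varphi$ of these norms thus has divisor $\pi(P_0)-\pi(P_1)$, that is,
$$\varphi=c\cdot\frac{u-s^na_4}{u-1}\qquad\text{for some }c\in K^*.$$
If $C_i$ dominates $\P^1_K$, its generic point gives a nonzero solution of \eqref{eqQ} in $K(C_i)$. By Proposition \ref{propnorm}, both $v_1(\varphi)$ and $v_2(\varphi)$ are even. This is impossible, since $v_1(\varphi)=v(c)+1$ and $v_2(\varphi)=v(c)+2$.
\end{proof}

\section{Conic bundles of degree at most $4$}
\label{sec2}

\begin{thm}
\label{th2}
If $d\leq 4$, the variety \eqref{eq2} is $R$-rational.
\end{thm}

\begin{proof}
Let $\tilde f(v,w,z)$ be the homogenization of $f$. It takes a positive value. Indeed, either $f$ is nonnegative, or the curve $\{f=0\}$ has a smooth $R$-point, near which $f$ changes sign. We show that \eqref{eq2} is birational to a quadric
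\begin{equation}
\label{eqquad}
\{x^2+y^2=q(X_0,X_1,X_2)\}\subset\P^4_R,
\end{equation}
where $q$ takes a positive value. Such a quadric is geometrically integral and has a smooth $R$-point, so it is $R$-rational. If $d=2$, take $q=\tilde f$.

If $d=4$, the curve has three geometric nodes by the genus formula, and they are not collinear by B\'ezout's theorem. Let $Q_0,Q_1,Q_2\in R[v,w,z]$ be a basis of the space of quadratic forms vanishing at the nodes. Over $R[\sqrt{-1}]$, choose coordinates $y_0,y_1,y_2$ in which the nodes are the coordinate points. Our space is then spanned by $y_1y_2$, $y_0y_2$ and $y_0y_1$, so the map $[Q_0:Q_1:Q_2]$ is birational. Moreover $\tilde f$ has degree at most $2$ in each $y_i$, so it is a quadratic form in these three monomials. By linear algebra, $\tilde f=q(Q_0,Q_1,Q_2)$ for a quadratic form $q$ over $R$, and $q$ takes a positive value. Dividing \eqref{eq2} by $Q_0(v,w,1)^2$ yields the chart $X_0=1$ of \eqref{eqquad}.
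\end{proof}

\section{Resultants and birational rigidity}
\label{sec3}

Let $k$ be a field of characteristic $0$. By a \textit{Mori fiber space} we mean a morphism $\pi':X'\to S'$ of integral normal projective $k$-varieties, with geometrically connected fibers of positive dimension, such that $X'$ is $\Q$-factorial and terminal, $-K_{X'}$ is $\pi'$-ample and $\rho(X'/S')=1$. It is a \textit{standard conic bundle} if it is flat, both varieties are smooth, the generic fiber is a conic, and the discriminant has simple normal crossings. It is \textit{birationally superrigid} if every birational map from $X'$ to the total space of a Mori fiber space identifies the two generic fibers.

\subsection{Conics over a discrete valuation ring}

Let $\cO\supset k$ be a discrete valuation ring, with fraction field $K$, valuation $v$ and uniformizer $\varpi$. Let $C$ be a smooth conic over $K$. A \textit{model} of $C$ is a regular scheme $\cC=\{q=0\}\subset\P^2_\cO$ whose special fiber $\cC_0$ is an integral conic, together with an identification of its generic fiber with $C$. We say that $C$ \textit{degenerates} at $\cO$ if it has a model that is not smooth over $\cO$.

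Models exist. Indeed, $C$ is defined by a diagonal form $\langle a,b,c\rangle$ or $\langle a,b,\varpi c\rangle$ with $a,b,c\in\cO^*$, and either form defines a regular scheme. If its special fiber is reducible, contracting one of the two lines \cite[\S 9.3]{Liu} gives a smooth model.

Fix $\mu\geq1$. We use the resultant $\Res(q,h_1,h_2)$ of three ternary forms of degrees $2,\mu,\mu$ (see \cite{Jouanolou}). It is a polynomial over $\Z$ in their coefficients, homogeneous of degrees $\mu^2,2\mu,2\mu$ respectively, and it vanishes exactly when the forms have a common geometric zero. It depends on the $h_i$ only modulo $q$. A linear substitution of determinant $\delta$ multiplies it by $\delta^{2\mu^2}$.

An equation $q$ of $C$ identifies $\omega_C^{-1}$ with $\cO_C(1)$, by the Poincar\'e residue. Sections $h_1,h_2$ of $\omega_C^{-\mu}$ thus become forms of degree $\mu$ modulo $q$, and we set
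$$r(h_1,h_2):=\det(q)^{\mu^2}\,\Res(q,h_1,h_2)\in K.$$

\begin{lem}
\label{lemres}
The element $r(h_1,h_2)$ does not depend on the equation of $C$. If $h_1$ and $h_2$ extend to sections of $\omega_{\cC/\cO}^{-\mu}$ on a model $\cC$, then $v(r(h_1,h_2))\geq0$. If in addition $\cC$ is not smooth, then $v(r(h_1,h_2))\geq\mu^2$.
\end{lem}

\begin{proof}
Two equations differ by a scalar and a linear substitution. Multiplying $q$ by $c$ multiplies the forms representing the $h_i$ by $c^{-\mu}$, hence $r$ by $c^{3\mu^2+\mu^2-4\mu^2}=1$. After a substitution of determinant $\delta$, the $h_i$ are represented by $\delta^{-\mu}$ times the substituted forms, so $r$ is multiplied by $\delta^{2\mu^2+2\mu^2-4\mu^2}=1$. To get the inequalities, use the equation of $\cC$. All three forms can then be taken with coefficients in $\cO$, and $v(\det q)\geq1$ if $\cC$ is not smooth.
\end{proof}

\begin{lem}
\label{lemmodel}
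Let $V\subset H^0(C,\omega_C^{-\mu})$ be a finite-dimensional $k$-subspace containing two sections $h_1,h_2$ with no common zero. There are $\lambda\in K^*$ and a model $\cC$, which is not smooth if $C$ degenerates, such that $\lambda V\subset H^0(\cC,\omega_{\cC/\cO}^{-\mu})$ and:
\begin{enumerate}[label=(\roman*)]
\item some element of $\lambda V$ does not vanish along $\cC_0$;
\item at each closed point of $\cC_0$, some element of $\lambda V$ has multiplicity at most $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the pairs $(\cC,\lambda)$ with $\lambda V\subset H^0(\cC,\omega_{\cC/\cO}^{-\mu})$, allowing only nonsmooth models if $C$ degenerates. Such pairs exist, and $4\mu\,v(\lambda)+v(r(h_1,h_2))\geq0$ by Lemma~\ref{lemres}. Choose one with $v(\lambda)$ minimal. Then (i) holds for some $h\in\lambda V$, since otherwise $\lambda$ could be divided by $\varpi$.

Suppose that (ii) fails at $P$. Intersecting $\dv(h)$ with $\cC_0$ gives
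$$2\mu\geq\deg(P)\cdot\mult_P(\cC_0)\cdot\mult_P(h)>\mu\cdot\deg(P)\cdot\mult_P(\cC_0).$$
So $P$ is a smooth rational point of the integral conic $\cC_0$, which is therefore smooth. In particular, we are in the case where all models are allowed. Blow up $P$ and contract the strict transform of $\cC_0$. We get a new model, whose special fiber is the image of the exceptional curve. A section of $\omega_{\cC/\cO}^{-\mu}$ of multiplicity $m$ at $P$ has order $m-\mu$ along this fiber. Hence $\varpi^{-1}\lambda V$ extends to the new model, which contradicts minimality.
\end{proof}

We also need the following standard fact.

\begin{lem}
\label{lempoles}
Let $\eta$ be a rational $m$-canonical form on a smooth $k$-variety. If its polar divisor has multiplicity at most $m$ at a point $P$ of codimension $2$, then $\eta$ is regular at every divisorial valuation with center $P$.
\end{lem}

\begin{proof}
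Localize at $P$ and blow up $P$. The order of $\eta$ along the exceptional curve is at least $m-m=0$. The new polar divisor is thus the strict transform of the old one, and its multiplicities are still at most $m$. Repeat with the new center. By Zariski's lemma \cite[Lemma 2.45]{KM}, the center becomes a divisor after finitely many steps.
\end{proof}

\subsection{The rigidity theorem}

\begin{thm}
\label{th3}
Let $S$ be an integral smooth projective surface over $k$, and let $C$ be a smooth conic over $K:=k(S)$. Let $\Delta\subset S$ be a reduced, possibly empty, curve with multiplicities at most $4$, such that $C$ degenerates at every generic point of $\Delta$. Assume that $|4K_S+\Delta|\neq\varnothing$. Then every Mori fiber space $\pi':X'\to S'$ with $k(X')=K(C)$ satisfies $k(S')=K$.
\end{thm}

\begin{proof}
Choose $\mu'>0$ and an ample divisor $A$ on $S'$ such that $H:=-\mu'K_{X'}+\pi'^*A$ is very ample. Doubling $H$ if necessary, we may write its degree on $C$ as $2\mu$, with $\mu\in\Z$. The conic $C$ is the generic fiber of a resolution of $X'$ that maps to $S$. As $X'$ is terminal, $\deg(K_{X'}|_C)\leq-2$, and so
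\begin{equation}
\label{eqNF}
2\mu\geq2\mu'+\deg(\pi'^*A|_C)\geq2\mu'.
\end{equation}

Fix an isomorphism $\cO(H)|_C\simeq\omega_C^{-\mu}$. It embeds $V:=H^0(X',\cO(H))$ in $H^0(C,\omega_C^{-\mu})$ as a system without base points. Let $h_1,h_2\in V$ be general, so that $r:=r(h_1,h_2)$ is nonzero. Let $\sigma$ be a nonzero rational $4$-canonical form on $S$ with $\dv(\sigma)\geq-\Delta$. For nonzero $h\in V$, the product
$$\eta_h:=r\cdot\sigma^{\mu^2}\otimes h^{-4\mu}$$
is a rational $4\mu^2$-canonical form on $X'$. Let $H_h\in|H|$ be the divisor of $h$. Then
\begin{equation}
\label{eqB}
B:=\dv(\eta_h)+4\mu H_h\ \sim\ 4\mu\big((\mu-\mu')K_{X'}+\pi'^*A\big)
\end{equation}
is a divisor on $X'$ that does not depend on $h$.

\textit{Step 1: $B$ is effective.} Given a prime divisor $D\subset X'$, it suffices to find $h$ such that $\eta_h$ is regular along $D$. If the valuation of $D$ is trivial on $K$, it comes from a closed point of $C$, and any $h$ that does not vanish there will do.

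Otherwise, $\cO:=K\cap\cO_{X',D}$ is a discrete valuation ring. As $K(C)/K$ has transcendence degree $1$, the residue field of $\cO$ is transcendental over $k$. By Zariski's lemma, $\cO$ is the local ring of a curve on an iterated blow-up of $S$. If this curve is a component of $\Delta$, then $v(\sigma)\geq-1$. If not, then $v(\sigma)\geq0$, using Lemma \ref{lempoles} when the curve is exceptional.

Take $(\cC,\lambda)$ as in Lemma \ref{lemmodel}. Rescaling the isomorphism $\cO(H)|_C\simeq\omega_C^{-\mu}$ does not change $\eta_h$, because $r$ has total degree $4\mu$. So we may assume that $\lambda=1$. Lemma \ref{lemres} then gives $v(r\sigma^{\mu^2})\geq0$ in both cases. Hence the polar divisor of $\eta_h$ on $\cC$ is at most $4\mu\,\dv_\cC(h)$. The center of $D$ on $\cC$ is either the generic point or a closed point of $\cC_0$. In the first case, choose $h$ by Lemma \ref{lemmodel}~(i). In the second, choose $h$ by Lemma \ref{lemmodel}~(ii) and apply Lemma \ref{lempoles} with $m=4\mu^2$. This is legitimate because the local rings of $\cC$ are local rings of smooth $k$-varieties.

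\textit{Step 2: $k(S')\subset K$.} Restrict \eqref{eqB} to the generic fiber of $\pi'$, on which $-K_{X'}$ is ample. Since $B$ is effective and $\mu\geq\mu'$, we find that $\mu=\mu'$ and that $B$ does not meet this fiber. By \eqref{eqNF}, $\deg(\pi'^*A|_C)=0$. The morphism $C\to S'_K$ is therefore constant, which means that $k(S')\subset K$.

\textit{Step 3: $\dim S'=2$.} Over a small enough affine open subset of $S$, the conic $C$ extends to a smooth conic bundle $\{q=0\}$, the form $\sigma$ has no zeros or poles, and the elements of $V$ are represented by forms with regular coefficients. Let $U$ be a dense open subset common to this bundle and to $X'$, over which the isomorphism $\cO(H)|_C\simeq\omega_C^{-\mu}$ extends. It does not depend on $h_1,h_2$. On $U$, the divisor $B$ is that of the regular function $r$, which vanishes at every common zero of $h_1$ and $h_2$. As $h_1,h_2$ are general, every component of the curve $\Gamma:=H_{h_1}\cap H_{h_2}$ meets $U$. Hence $\Gamma$ lies in the support of $B$.

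If $\dim S'\leq1$, the generic fiber of $\pi'$ has dimension at least $2$, so it meets $\Gamma$ because $H$ is ample. This contradicts Step 2. Thus $\dim S'=2$, and $K$ is algebraic over $k(S')$. Since $k(S')$ is algebraically closed in $k(X')$, we get $k(S')=K$.
\end{proof}

\subsection{Applications}

\begin{cor}
\label{corS}
A standard conic bundle $\pi:X\to S$ of dimension $3$ over $k$ whose discriminant $\Delta$ satisfies $|4K_S+\Delta|\neq\varnothing$ is birationally superrigid.
\end{cor}

\begin{proof}
Let $\cO$ be the local ring of $S$ at a generic point of $\Delta$. The scheme $X_\cO$ is regular, and its special fiber is irreducible because $\rho(X/S)=1$. Write this fiber as $mE$ with $E$ integral. Adjunction gives $-2=mK_X\cdot E=-2m\,\chi(\cO_E)$, so $m=1$. The anticanonical system then embeds $X_\cO$ in $\P^2_\cO$ as a conic \cite[\S 9.3]{Liu}. It is a nonsmooth model of the generic fiber, so Theorem \ref{th3} applies. A birational map from $X$ to a Mori fiber space therefore identifies the function fields of the bases. It also identifies the generic fibers, since they are birational normal projective curves.
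\end{proof}

\begin{cor}
\label{cor12}
Let $a\in k^*$ be a nonsquare. Let $f\in k[v,w]$ have degree $d\geq12$ and define a geometrically integral nodal curve $\Delta\subset\P^2_k$. Then the variety $x^2-ay^2=f(v,w)$ is not $k$-rational.
\end{cor}

\begin{proof}
At the generic point of $\Delta$, the function $f$ is a uniformizer, and $a$ is not a square in $k(\Delta)$. So $x^2-ay^2=fz^2$ is a nonsmooth model there. Moreover $|4K_{\P^2}+\Delta|=|\cO_{\P^2}(d-12)|$ is nonempty. By Theorem \ref{th3}, every Mori fiber space birational to our variety has a base of dimension $2$. This excludes $\P^3_k\to\mathrm{Spec}(k)$.
\end{proof}

Taking $k=R$ and $a=-1$ completes the proof of Theorem \ref{th2intro}.

\end{document}
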